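\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Se}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}
\title[Green rings in finite representation type]
{Green Rings of Hopf Algebras of Finite Representation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

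\begin{abstract}
In this paper, we study the Green ring $r(H)$ of an arbitrary finite
dimensional Hopf algebra $H$ of finite representation type in characteristic
zero, and more generally that of a finite tensor category of finite
representation type. We first prove that the stable Green ring is a transitive
fusion ring, except possibly when the principal block has tree class
$\mathbb D_4$. The exception does not arise if $H$ or $H^*$ has a non-trivial
skew-primitive element. We then describe the Jacobson radical of $r(H)$, and
show that $0$ and $1$ are the only idempotents when the principal block has
tree class $\mathbb A$. As an application, a pointed Hopf algebra of finite
representation type is a group algebra or has rank one. Finally, an example of
dimension $64$ shows that, without pointedness, the radical can be larger than
the kernel of the Cartan map.
\end{abstract}
\maketitle

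\section{Introduction}

In \cite{WLZ1,WLZ2}, Wang, Li and Zhang studied the Green ring $r(H)$ of a
finite dimensional pointed Hopf algebra $H$ of rank one. For the non-nilpotent
type they proved three structural results: the stable Green ring is a
transitive fusion ring, the Jacobson radical of $r(H)$ equals the kernel of the
Cartan map, and $r(H)$ has only the idempotents $0$ and $1$. Their proofs rest
on a list of all indecomposable modules and their tensor products.

Later they treated an arbitrary $H$ of finite representation type
\cite[Section 5]{WLZ3}, under the hypothesis that a certain bilinear form is
non-degenerate. The hypothesis amounts to the following.
\begin{equation}\tag{N}\label{N}
\text{$\one$ is a summand of $X\ot X^*$ for every non-projective
indecomposable $X$.}
\end{equation}
Assuming \eqref{N}, they showed that the stable Green ring is a fusion ring,
and that the radical is the kernel of the Cartan map if and only if the
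Grothendieck ring is semiprime. Hypotheses of the same kind are made in the
recent paper \cite{ZLZ}. Hopf algebras of finite representation type have been
classified when they are basic \cite{LL} or have the Chevalley property
\cite{YLL}. We know of no proof of \eqref{N} that is independent of such a
description.

In this paper, we prove \eqref{N} for every finite tensor category of finite
representation type in characteristic zero whose principal block is not of tree
class $\mathbb D_4$. No classification of such categories is available, and
the characteristic must be used: \eqref{N} fails for the two dimensional
indecomposable module of the cyclic group of order $4$ in characteristic $2$.

The paper is arranged in the following way. In Section 2 we view the quantum
dimension as an eigenvector of a Dynkin diagram. A failure of \eqref{N} gives
an eigenvector with a zero entry, and there are few of these. In Section 3 we
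exclude them in type $\mathbb A$ by tensoring filtered objects. In Section 4 we
treat types $\mathbb D$ and $\mathbb E$ by means of a pairing defined by Toda
brackets. One configuration of type $\mathbb D_4$ survives.

In Section 5 we obtain the main result, Theorem \ref{main}. The surviving
configuration is excluded there for categories with the Chevalley property, and
for Hopf algebras $H$ such that $H$ or $H^*$ has a non-trivial skew-primitive
element. We have not been able to exclude it in general (Remark \ref{open}).

In Section 6 we turn to the Green ring itself. If $H^*$ has a non-trivial
skew-primitive element, the radical consists of the virtual projective modules
annihilated by the projective cover of $\kk$ (Theorem \ref{rad2}). If the
principal block has tree class $\mathbb A$, there are no non-trivial
idempotents (Theorem \ref{idem}). These theorems and Theorem \ref{main} contain
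the three results of \cite{WLZ2} recalled above.

In Section 7 we show that a pointed Hopf algebra of finite representation type
is a group algebra or has rank one (Theorem \ref{pointed}). The corresponding
statement for comodules is due to Liu and Li \cite{LL}. We end with a Hopf
algebra of finite representation type for which the radical is \emph{not} the
kernel of the Cartan map. So that theorem of \cite{WLZ2} cannot be extended
verbatim.

Throughout, $\kk$ is algebraically closed of characteristic zero, and algebraic
numbers in $\kk$ are regarded as complex numbers. The letter $\C$ denotes a
strict non-semisimple finite tensor category over $\kk$ with finitely many
indecomposable objects. We write $P(L)$ for the projective cover of $L$, and
$\sigma(X)=X^{**}$. The Green ring is $r(\C)$, its ideal of virtual projectives
is $\PP$, and $r_{st}(\C)=r(\C)/\PP$. The Cartan map is the restriction
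$\phi|_\PP$ of the natural map $\phi$ from $r(\C)$ to the Grothendieck ring
$G_0(\C)$. Our general references are \cite{ARS,EGNO}.

\section{Almost split triangles and negligible objects}

Let $\T$ be the stable category of $\C$, with suspension $\Sigma=\Omega^{-1}$,
and let $\T^0$ be the part coming from the principal block. An unadorned $\Hom$
is taken in $\T$. We recall the classification of representation-finite
self-injective algebras \cite{BLR,As,Sko}. Each non-simple block has a tree
class $\Delta$, which is a Dynkin diagram. If $h$ is its Coxeter number, the
following hold.

\begin{enumerate}
\item[(R1)] The block is Morita equivalent to $\widehat B/\Gamma$, where
$\widehat B$ is the repetitive algebra of a tilted algebra $B$ of type $\Delta$
and $\Gamma$ is infinite cyclic. Its stable category of indecomposables is the
orbit category by $\Gamma$ of the mesh category of $\Z\Delta$.
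\item[(R2)] $\Gamma=\br{\tau^m\rho}$, where $\rho$ comes from an automorphism
of $\Delta$ fixing a vertex. The positive integer $m$ is a multiple of $h-1$,
with two exceptions, in both of which $\rho=1$. In type $\mathbb A$ it is
arbitrary, and in type $\mathbb D_{3l}$, $l\geq2$, it is a multiple of
$(h-1)/3$.
\item[(R3)] Give the arrows of $\Z\Delta$ degree $1$, so that $\tau$ lowers
degrees by $2$. Non-zero morphisms of the mesh category have degrees between
$0$ and $h-2$.
\item[(R4)] The vertices of $\Z\Delta$ lying over simple objects form
$|\Delta|$ orbits under $\tau^{h-1}$.
\end{enumerate}
Unless stated otherwise, $\Delta$, $h$ and $m$ refer to the principal block,
and $\one$ is lifted to a vertex of degree $0$.

Let $\nu$ be the Nakayama functor. The object $D=\nu(\one)$ is invertible, and
by \cite[Section 4]{FSS} there is a fixed sign $\epsilon$ such that
\begin{equation}\label{nak}
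\nu(X)\cong D\ot\sigma^{\epsilon}(X)\cong\sigma^{-\epsilon}(X)\ot D .
\end{equation}
Hence $a:=\tau(\one)\cong\Omega^2(\one)\ot D$ and $\Theta:=\Sigma a$ are
invertible in $\T$. Let
\begin{equation}\label{AR}
a\longrightarrow E\longrightarrow\one\overset{w}{\longrightarrow}\Theta
\end{equation}
be the almost split triangle. Then $\Hom(\one,\Theta)=\kk w$, and composition
is a perfect pairing between $\Hom(\one,Y)$ and $\Hom(Y,\Theta)$. We call an
indecomposable object $X$ of $\T$ \emph{negligible} if $w\ot X=0$. The next
lemma goes back to \cite{AC,BC}; for Hopf algebras see \cite[Section 2]{WLZ3}.
It shows that \eqref{N} holds if and only if there is no negligible object.

\begin{lem}\label{BC}
Let $X$ and $Y$ be indecomposable in $\T$.
\begin{enumerate}
\item The multiplicity of $\one$ as a summand of $X\ot Y^*$ is $1$ if
$X\cong Y$ and $X$ is not negligible. Otherwise it is $0$.
\item If $X$ is not negligible, then $\sigma(X)\cong X$, and tensoring
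\eqref{AR} on the right with $X$ gives an almost split triangle.
\end{enumerate}
\end{lem}
\begin{proof}
The adjoint of $w\ot X$ is $(\Theta\ot\mathrm{coev}_X)w$. It is non-zero
exactly when $\mathrm{coev}_X$ splits. The multiplicity in (1) is the rank of
the pairing that sends $f:Y\to X$ and $g:X\to\sigma(Y)$ to the quantum trace of
$gf$. A non-isomorphism $u:Y\to\sigma(Y)$ has trace zero. Indeed, the
composites $\sigma^j(u)\cdots\sigma(u)u$ vanish for large $j$, and the trace is
additive along the filtration of $Y$ by their kernels. This gives (1) and the
first assertion of (2).

If $f:Y\to X$ satisfies $(w\ot X)f\neq0$, its adjoint $Y\ot{}^*X\to\one$ is a
split epimorphism. By the same trace argument $f$ is an isomorphism. Since
$a\ot X$ is indecomposable, (2) follows.
\end{proof}

\emph{From here to the end of Section 4 we assume that $\C$ is pivotal.} Let
$d(X)$ be the quantum dimension, obtained by closing the strand $X$ on the
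right. It vanishes on projectives and is additive on triangles. An
indecomposable $X\in\T$ is negligible if and only if $d(X)=0$.

By adjunction, $\Se=\Theta\ot-$ is a Serre functor of $\T$, and its traces
$\tr_X:\Hom(X,\Se X)\to\kk w\cong\kk$ are the right partial traces. Thus
$\tr_X(gf)=\tr_Y(\Se(f)g)$ for $f:X\to Y$ and $g:Y\to\Se X$, and
$\tau X\cong a\ot X$. Likewise $-\ot\Theta$ is a Serre functor, with the left
partial traces.

\begin{lem}\label{block}
\begin{enumerate}
\item $\T^0$ is the thick subcategory generated by the powers of $a$. It is
closed under tensor products and duals.
\item If $Y\in\T^0$ and $X\in\T$ are non-zero, then $Y\ot X\neq0$.
\item If $\T$ has a negligible object, so does $\T^0$.
\end{enumerate}
\end{lem}
\begin{proof}
A $\tau$-stable thick subcategory is closed under taking neighbours in the
Auslander--Reiten quiver. So it contains $\T^0$ once it contains a non-zero
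object of $\T^0$. Applying this to the subcategory in (1) and to
$\{Y\mid Y\ot X=0\}$ gives (1) and (2).

Suppose that $X$ is negligible but no object of $\T^0$ is. By the mirror image
of Lemma \ref{BC}, the almost split triangles of $\T^0$ are obtained by
tensoring \eqref{AR} on the left. They split after applying $-\ot X$. The
number of summands of $Y\ot X$ is therefore an eigenvector of the graph
$\Delta$ with eigenvalue $2$, which is impossible.
\end{proof}

Write $\psi(x)$ for the coefficient of $\one$ in $x\in r_{st}(\C)$.

\begin{lem}\label{lr}
For indecomposable $X$, we have $d(X)=0$ if and only if $d(X^*)=0$.
\end{lem}
\begin{proof}
The negligible objects span a right ideal $\mathcal N$ of $r_{st}(\C)$. By
Lemma \ref{BC}, the other indecomposables form an orthonormal basis of
$r_{st}(\C)/\mathcal N$ for the form $\psi(xy^*)$. Right multiplications by $y$
and $y^*$ have transposed matrices in this basis. The sum $p$ of all
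indecomposables acts by a symmetric matrix with positive entries. Let $\lambda$
be its Perron eigenvalue and $v$ its positive unit eigenvector, and put
$\ell(x)=(vx,v)$. Then $\ell(xp)=\lambda\ell(x)$, and $\psi(p^j)\geq c\lambda^j$
for some $c>0$.

Suppose that $X\notin\mathcal N$ and $X^*\in\mathcal N$. Then
$\ell(X^*)=\ell(X)>0$. If $y_j$ is the part of $p^j$ in $\mathcal N$, then
$y_{j+1}-y_jp-\psi(p^j)X^*$ has non-negative coefficients. Hence
$\lambda^{-j}\ell(y_j)$ grows by at least $c\,\ell(X)/\lambda$ at each step.
This contradicts $\ell(y_j)\leq\ell(p^j)=\lambda^j$.
\end{proof}

By Lemma \ref{lr} and \cite[Theorem 2.6]{EO2}, the semisimplification of $\C$
is a pivotal fusion category whose simple objects are the indecomposables of
non-zero dimension. Those in $\T^0$ span a fusion subcategory $\mathcal F$. In
a pivotal fusion category one has $d(X^*)=\overline{d(X)}$, and the scalars
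$d(X)/d(X^*)$ form a tensor automorphism of the identity functor
\cite[Theorem 2.6, Proposition 2.9 and its proof]{ENO1}.

Put $q=d(a)$, a root of unity, and let $n$ be its order. Choose $\theta$ with
$\theta^2=q$. The function $\xi(X)=\theta^{\deg X}d(X)$ on $\Z\Delta$ is
$\tau$-invariant. Additivity on meshes says that $\xi$ is an eigenvector of the
graph $\Delta$ with eigenvalue $\theta+\theta^{-1}$. The eigenvalues of
$\Delta$ are $2\cos(\pi j/h)$, where $j$ runs over its exponents. The same
argument shows, for any $\zeta\neq0$, that
\begin{equation}\label{count}
\dim\{\text{additive }f\mid f\tau=\zeta f\}\leq
\#\{\text{exponents }j\mid e^{2\pi ij/h}=\zeta\},
\end{equation}
where $f$ is a function on $\T^0$ and exponents are counted with multiplicity.

\begin{prop}\label{list}
Suppose that there is a negligible object. Then $\one$ lies over a leaf of
$\Delta$, and $h=kn$ with $k,n\geq2$. Moreover, one of the following holds:
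\begin{enumerate}
\item $\Delta=\mathbb A_{h-1}$;
\item $\Delta=\mathbb D_r$ and $n=2$;
\item $\Delta=\mathbb D_r$, $n\geq4$ is even, and $k$ is odd;
\item $\Delta=\mathbb E_6$ and $n=3$, or $\Delta=\mathbb E_7$ and $n=2$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $q=e^{2\pi ij/h}$ for an exponent $j$. If $n=h$, then up to signs $\xi$
is a Galois conjugate of a Perron eigenvector. It then has no zero entry,
contrary to Lemma \ref{block}(3). So $j$ is not prime to $h$, and the table of
exponents gives the list.

The Frobenius--Perron dimension of $\mathcal F$ is a positive eigenvector of
each component of the support of $\xi$, with eigenvalue $\FP(E)$. Thus
$\FP(E)<2$, and $E$ has at most one non-negligible summand. If $E$ is
decomposable, it therefore has a negligible summand $N$.

For any negligible $N'$, both $E\ot N'$ and $E^*\ot N'\cong a^{-1}\ot E\ot N'$
have exactly two summands. By Lemma \ref{block}(2), $N\ot N'$ and $N^*\ot N'$
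are then indecomposable. Hence $N\ot N^*\ot N$ is indecomposable, and the split
monomorphism $\mathrm{coev}_N\ot N$ is an isomorphism. Applying Lemma
\ref{block}(2) to the cone, we find that $\mathrm{coev}_N$ is an isomorphism.
This is impossible for negligible $N$. So $E$ is indecomposable.
\end{proof}

We shall use the following consequence of the octahedral axiom.
\begin{equation}\label{oct}
\parbox{0.85\textwidth}{In a triangle $X\to Y\oplus Y'\to Z\to\Sigma X$, the
components $X\to Y$ and $Y'\to Z$ have isomorphic cones.}
\end{equation}

\section{Principal blocks of type $\mathbb A$}

In this section $\Delta=\mathbb A_{h-1}$ and $\one$ lies over an end of
$\Delta$. We adapt to the stable category the Gaussian binomial argument used
for monomial Hopf algebras in \cite{CHYZ}.

Call a filtration $W=W^0\supseteq W^1\supseteq\cdots$ in $\C$ \emph{linear} if
$W^l/W^{l+1}=M_l\ot a^l$ for vector spaces $M_l$. Since
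$\Ext^1(a^l,a^{l+1})$ is spanned by $w\ot a^l$, the extension $W^l/W^{l+2}$
determines a linear map $x:M_l\to M_{l+1}$.

\begin{lem}\label{filt}
\begin{enumerate}
\item For $1\leq j\leq h$ there is a linearly filtered object $W_j$ with layers
$\one,a,\dots,a^{j-1}$ such that all $j-1$ maps $x$ are non-zero.
\item For every linear filtration, $x^h:M_0\to M_h$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V_{h-1}\to\cdots\to V_2\to V_1=\one$ be the sectional path ending at
$\one$, and put $V_h=0$. Applying \eqref{oct} to the meshes
$\tau V_j\to V_{j+1}\oplus\tau V_{j-1}\to V_j$, we obtain inductively triangles
\[
a^j\overset{i_{j+1}}{\longrightarrow}V_{j+1}\longrightarrow V_j
\overset{\partial_j}{\longrightarrow}\Sigma a^j\qquad(1\leq j\leq h-1).
\]
Put $i_1=\mathrm{id}$. For $j\leq h-1$, both $i_j$ and $\partial_j$ are
non-zero. A vertex of $\Z\mathbb A_{h-1}$ receives non-zero morphisms from
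exactly one vertex on each boundary, and these form a line. With (R2) and (R3)
this gives $\Hom(a^{j-1},V_j)=\kk i_j$. As $\Sigma a^j=\Se a^{j-1}$, Serre
duality shows that
\begin{equation}\label{line}
\Hom(V_j,\Sigma a^j)=\kk\partial_j,\qquad\partial_ji_j\neq0 .
\end{equation}

(1) Take $W_1=\one$, and let $W_{j+1}$ be the extension of $W_j$ by $a^j$ with
class $\partial_j$. Then $W_{j+1}\cong V_{j+1}$ in $\T$, and \eqref{line}
applies.

(2) Put $Z_j=W/W^j$, with triangles
$M_j\ot a^j\overset{\iota_{j+1}}{\to}Z_{j+1}\to Z_j
\overset{\delta_j}{\to}M_j\ot\Sigma a^j$ and $\iota_1=\mathrm{id}$. Then
$\delta_j\iota_j=x\ot(w\ot a^{j-1})$. Let $v\in M_0$. For $1\leq j\leq h$ we
construct $\varphi_j:V_j\to Z_j$ and $c_j\neq0$ such that
\[
\varphi_ji_j=c_j\,\iota_j\circ(x^{j-1}v\ot a^{j-1}).
\]
Take $\varphi_1=v$. Given $\varphi_j$ with $j<h$, we have
$\delta_j\varphi_j=v'\ot\partial_j$ for some $v'\in M_j$, by \eqref{line}.
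Composing with $i_j$ shows that $v'=c_{j+1}x^jv$ with $c_{j+1}\neq0$.
Completing to a morphism of triangles gives $\varphi_{j+1}$.

Since $V_h=0$, we get $\iota_h\circ(x^{h-1}v\ot a^{h-1})=0$. Composing with
$\delta_h$ gives $x^hv=0$.
\end{proof}

\begin{prop}\label{typeA}
Case $(1)$ of Proposition \ref{list} does not occur.
\end{prop}
\begin{proof}
In the line $\Ext^1(a,a\ot a)$ write $a\ot w=\kappa\,(w\ot a)$. We compute
$\kappa$ by taking right partial traces. That of $w\ot a$ is $qw$. For the other
side, let $\mathrm{ev}':a\ot a^*\to\one$ be the evaluation given by the pivotal
structure. The classes $\mathrm{ev}'(w\ot a^*)$ and $\mathrm{ev}(a^*\ot w)$ in
$\Ext^1(a^*,\one)$ are equal: each is the class of the extension dual to $w$,
with the same sign by left-right symmetry. By the zigzag identity, the partial
trace of $a\ot w$ is therefore $w$. Hence $\kappa=q^{-1}$.

The product filtration on $W_{n+1}\ot W_{h-n+1}$ is linear. The space $M_l$ has
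a basis $e_{ij}$, $i+j=l$, corresponding to the subquotients $a^i\ot a^j$. We
have $a^i\ot w\ot a^j=\kappa^i\,w\ot a^{i+j}$. So, after rescaling the layers
of the two factors,
\[
xe_{ij}=e_{i+1,j}+\kappa^ie_{i,j+1},\qquad
x^he_{00}=\binom hn_{\!\kappa}e_{n,h-n}.
\]
Since $\kappa$ has order $n$ and $h=kn$, this Gaussian binomial coefficient
equals $k$. It is non-zero in characteristic zero, contradicting Lemma
\ref{filt}(2).
\end{proof}

\section{Principal blocks of types $\mathbb D$ and $\mathbb E$}

In this section we are in case (2), (3) or (4) of Proposition \ref{list}. If
$m=(h-1)/3$, then $q^m=q^h=1$ gives $q=1$, which is false. So $2m\geq h$ by
(R2). By (R3), each Hom space between indecomposables of $\T^0$ is a single Hom
space of the mesh category. In particular $\End(X)=\kk$, and
$\Hom(X,\Se X)=\kk\omega_X$ with $\tr_X(\omega_X)=1$. For an irreducible
morphism $X\to Y$ we have $\Hom(X,\tau Y)=0$ and $\dim\Hom(\tau Y,X)=1$.

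Let $X_v$, $v\in\Delta$, be the objects at the vertices of degrees $-1$ and
$0$. We denote the former vertices by $s$ (sources) and the latter by $t$
(sinks). For each arrow $e:s\to t$, fix an irreducible morphism
$x_e:X_s\to X_t$ in $\C$.

Let $f:\one\to U$ and $f':\one\to U'$ be morphisms in $\C$. We call the natural
transformation $\alpha_X=f\ot X\ot f'$ \emph{admissible} if the functor
$U\ot-\ot U'$ is isomorphic to $\Se$ on $\T^0$. The isomorphism is unique up to
a scalar. Having chosen it, we write $\alpha_X=\alpha(X)\omega_X$ and call the
function $\alpha(-)$ the \emph{symbol} of $\alpha$. For example, $w_L=w\ot-$
and $w_R=-\ot w$ have symbols $d$ and $\bar d$.

The next proposition is modelled on the Mukai pairing on Hochschild homology
(cf.\ \cite{Sh}). We give a direct proof.

\begin{prop}\label{pair}
There are non-zero constants $c_0,c_1,c_2$ with the following property. For
admissible $\alpha=f\ot-\ot f'$ and $\beta=g\ot-\ot g'$, put
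$\alpha_v=\alpha(X_v)$, $\beta_v=\beta(\Se X_v)$ and
\[
B(\alpha,\beta)=c_0\sum_s\alpha_s\beta_s+c_1\sum_t\alpha_t\beta_t
+c_2\sum_{s\to t}\alpha_s\beta_t .
\]
Then the vanishing of $B(\alpha,\beta)$ depends only on the isomorphism classes
in $\T$ of the morphisms $g\ot f$ and $f'\ot g'$. If one of these is zero, then
$B(\alpha,\beta)=0$.
\end{prop}
\begin{proof}
Let $P$ be a complete projective resolution of $\one$. We work in the dg
category with the objects of $\C$ and with the morphism complexes
$\Hom^\bullet_\C(P\ot X,P\ot Y)$, whose differential we denote by $\partial$.
Its cohomology groups are $\Hom(X,\Sigma^iY)$. We use two standard properties
of Toda (Massey) brackets. The bracket of three consecutive morphisms of a
triangle contains $\pm1$. Also $\br{f_1,f_2,f_3}f_4=\pm f_1\br{f_2,f_3,f_4}$
when the same null-homotopies are used on both sides. Every sign $\pm$ below
depends on conventions only, and not on the vertex or arrow. The brackets with
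values in $\End(X)=\kk$ have no indeterminacy, as their outer terms are radical
morphisms.

Put $Y_v=\Se X_v$, $Z_v=\Se Y_v$, $y_e=\Se x_e$, $z_e=\Se y_e$,
$\omega_v=\omega_{X_v}$ and $\omega'_v=\Se\omega_v=\omega_{Y_v}$. A bullet
denotes the row or column of morphisms indexed by the arrows at a given vertex.

\emph{Step 1.} Choose $u_e:Y_t\to\Sigma X_s$ such that, for each $t$,
\[
\textstyle\bigoplus X_s\overset{x_\bullet}{\longrightarrow}X_t
\overset{\omega_t}{\longrightarrow}Y_t
\overset{u_\bullet}{\longrightarrow}\bigoplus\Sigma X_s
\]
is an almost split triangle. Then
\begin{equation}\label{b1}
x_\bullet u_\bullet=0,\qquad\br{\omega_t,x_\bullet,u_\bullet}=\pm1,\qquad
\br{u_e,\omega_t,x_e}=\pm1 .
\end{equation}
By the cyclic property of the traces,
\begin{align*}
\tr(\omega_s\br{u_e,\omega_t,x_e})&=\pm\tr(\br{\omega_s,u_e,\omega_t}x_e)
=\pm\tr(y_e\br{\omega_s,u_e,\omega_t})\\
&=\pm\tr(\br{y_e,\omega_s,u_e}\omega_t).
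\end{align*}
It follows that
\begin{equation}\label{b2}
\br{y_e,\omega_s,u_e}=\pm1 .
\end{equation}
For each $s$ there is an almost split triangle with consecutive morphisms
$\omega_s$, $y_\bullet$, $u'_\bullet$. Here $u'_e$ is proportional to $u_e$ and
$\br{y_e,\omega_s,u'_e}=\pm1$. So $u'_e=\pm u_e$ by \eqref{b2}. Applying the
triangle functor $\Se$ gives, at each source,
\begin{equation}\label{b3}
\Se(u_\bullet)z_\bullet=0,\qquad\br{\Se u_\bullet,z_\bullet,\omega'_s}=\pm1 .
\end{equation}
The traces on $X$ and on $\Sigma X$, compared through
$\Se\Sigma\cong\Sigma\Se$, differ by a non-zero scalar $c$. It is independent
of $X$, because both systems of traces are cyclic and $\T^0$ is connected. Thus
$\tr(ou_e)=c\,\tr(\Se(u_e)o)$ for $o\in\Hom(\Sigma X_s,Z_t)$.

\emph{Step 2.} A \emph{coherent morphism} from $(X_v,x_e)$ to $(Y_v,y_e)$
consists of cycles $\varphi_v$ of degree $0$ and elements $\eta_e$ with
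$\partial\eta_e=y_e\varphi_s-\varphi_tx_e$. It is null-homotopic if it has the
form $(\partial A_v,\ y_eA_s-A_tx_e+\partial A_e)$. Composition is given by
\[
(\varphi',\eta')(\varphi,\eta)=
(\varphi'_v\varphi_v,\ \eta'_e\varphi_s+\varphi'_t\eta_e).
\]
Suppose that a coherent morphism $\gamma:X\to Z$ is zero in $\T$ at each
vertex. Then it is homotopic to one of the form $(0,o_e)$, where the $o_e$ are
cycles of degree $-1$. Their classes are unique up to adding $z_eA_s-A_tx_e$
for cycles $A_v$. By the first equations in \eqref{b1} and \eqref{b3}, the
number $I(\gamma)=\sum_e\tr(o_eu_e)$ is well defined.

Now represent $Y$ by the diagram $U\ot X\ot U'$ in $\C$, and represent $Z$
similarly by the target of $\beta$ on $Y$. Then $\alpha:X\to Y$ and
$\beta:Y\to Z$ are coherent morphisms with $\eta=0$, and
\[
\beta\alpha=(g\ot f)\ot X\ot(f'\ot g').
\]
This is zero in $\T$ at each vertex, since $\omega'_v\omega_v=0$. If $g\ot f$
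or $f'\ot g'$ factors through a projective, then $\beta\alpha$ factors through
a diagram of contractible objects, so $I(\beta\alpha)=0$. Isomorphisms in $\T$
lift to morphisms in $\C$, and the diagram $\Se^2X$ has only scalar
automorphisms in $\T$. Hence the vanishing of $I(\beta\alpha)$ depends only on
the isomorphism classes of $g\ot f$ and $f'\ot g'$.

\emph{Step 3.} It remains to compute $I(\beta\alpha)$. Choose null-homotopies
$H_e$, $K_e$, $H'_e$, $K'_e$, $N_v$ of $\omega_tx_e$, $y_e\omega_s$,
$\omega'_ty_e$, $z_e\omega'_s$, $\omega'_v\omega_v$ respectively. We have
$\Hom(\Sigma X_s,Y_t)=\Hom(X_s,\tau X_t)=0$. So a coherent morphism $X\to Y$ is
determined up to homotopy by its classes at the vertices, and likewise for
$Y\to Z$. Therefore
\[
\alpha\simeq(\alpha_v\omega_v,\ \alpha_sK_e-\alpha_tH_e),\qquad
\beta\simeq(\beta_v\omega'_v,\ \beta_sK'_e-\beta_tH'_e).
\]
Composing, and subtracting the null-homotopic morphism given by
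$A_v=\alpha_v\beta_vN_v$, we obtain
\[
o_e=\alpha_s\beta_s(K'_e\omega_s-z_eN_s)+\alpha_t\beta_t(N_tx_e-\omega'_tH_e)
+\alpha_s\beta_t(\omega'_tK_e-H'_e\omega_s).
\]
Up to sign, the three parentheses are $\br{z_e,\omega'_s,\omega_s}$,
$\br{\omega'_t,\omega_t,x_e}$ and $\br{\omega'_t,y_e,\omega_s}$. By
\eqref{b3}, \eqref{b1} and \eqref{b2} respectively,
\begin{align*}
\textstyle\sum_{e\text{ at }s}\tr(\br{z_e,\omega'_s,\omega_s}u_e)
&=\pm c\,\tr(\br{\Se u_\bullet,z_\bullet,\omega'_s}\omega_s)=\pm c,\\
\textstyle\sum_{e\text{ at }t}\tr(\br{\omega'_t,\omega_t,x_e}u_e)
&=\pm\tr(\omega'_t\br{\omega_t,x_\bullet,u_\bullet})=\pm1,\\
\tr(\br{\omega'_t,y_e,\omega_s}u_e)
&=\pm\tr(\omega'_t\br{y_e,\omega_s,u_e})=\pm1 .
\end{align*}
Taking these three numbers as $c_0,c_1,c_2$, we get
$I(\beta\alpha)=B(\alpha,\beta)$.
\end{proof}

\begin{lem}\label{nonzero}
$B(w_L,w_R)\neq0$.
\end{lem}
\begin{proof}
We ignore the non-zero factors $d(\Theta)$ and $\bar d(\Theta)$. If $n=2$, then
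$\xi$ is a null vector of $\mathbb D_r$ or $\mathbb E_7$. Such a vector is
supported on one bipartite class, here that of the sinks. So
$B(w_L,w_R)=c_1\sum_t|\xi_t|^2\neq0$.

If $n>2$, the eigenvalue is non-zero and simple. Hence $\xi$ is real and
$\sum_s\xi_s^2=\sum_t\xi_t^2=:\mu>0$. We have $d(X_t)=\xi_t$,
$d(X_s)=\theta\xi_s$, and $\sum_{s\to t}d(X_s)=(1+q)\xi_t$ for each $t$. Thus
\begin{align*}
B(w_L,w_L)&=(c_0q+c_1+c_2(1+q))\mu,\\
B(w_L,w_R)&=(c_0+c_1+c_2(1+q))\mu .
\end{align*}
The first number is zero, because $w\ot w=0$. So the second is
$c_0(1-q)\mu\neq0$.
\end{proof}

\begin{lem}\label{many}
Let $U_1,\dots,U_p$ be objects of the form $\Sigma^ia^j$ such that the spaces
$\Hom(\one,U_l)$ are one dimensional and have distinct degrees. Then there are
linearly independent additive functions $\alpha_1,\dots,\alpha_p$ on $\T^0$
such that $\alpha_l\tau=\zeta_l\alpha_l$ with $\zeta_l^n=1$. The functions
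attached to $\Theta$ and $\one$ are $d$ and $\bar d$.
\end{lem}
\begin{proof}
Radford's formula \cite[Theorem 3.3]{ENO2} identifies $\sigma^2$, as a tensor
functor, with conjugation by $D^{\pm1}$. So the pivotal structure lifts $D$ to
the Drinfeld center. The forgetful functor of the center preserves projectives
\cite{EO1}, so the syzygies of its unit lift the objects $\Omega^i(\one)$ of
$\T$. Hence each $\Sigma^ia^j$ is represented by a central object
$\Omega^{i'}(\one)\ot D^{j'}$.

Let $U=U_l$, and represent $U'=U^{-1}\ot\Theta$ in this way, with half-braiding
$\gamma_X:X\ot U'\to U'\ot X$. By Serre duality there are generators $f_l$ of
$\Hom(\one,U)$ and $f'_l$ of $\Hom(\one,U')$ with
$f_l\ot f'_l\cong w\cong f'_l\ot f_l$. The transformation
$\alpha_l=f_l\ot-\ot f'_l$ is admissible by means of $\gamma$. Its symbol is
determined by the fact that the right partial trace of $\gamma_X(X\ot f'_l)$ is
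$\alpha_l(X)f'_l$. So the symbol is additive on exact sequences, multiplicative
on tensor products, and zero on projectives. In particular
$\zeta_l=\alpha_l(a)=\alpha_l(D)$.

The scalar $\alpha_l(D)$ is $d(D)=q$ times the double braiding of $D$ with
$U'$. Double braiding with $D$ is a tensor automorphism of the identity of
finite order. It is thus trivial on the principal block of the center. If it
acts on $D$ by $\lambda$, then $\zeta_l=q\lambda^{j'}$. For
$U'=\Theta=\Omega(\one)\ot D$ the symbol is $\bar d$, so $q\lambda=q^{-1}$.
Therefore $\zeta_l^n=1$.

If $l\neq l'$, one of $f'_{l'}\ot f_l$ and $f'_l\ot f_{l'}$ has degree greater
than $h-2$, and is zero by (R3). If $l=l'$, both are isomorphic to $w$. By
Proposition \ref{pair} and Lemma \ref{nonzero}, the matrix with entries
$B(\alpha_l,\,f'_{l'}\ot-\ot f_{l'})$ is diagonal and invertible. So the
symbols are linearly independent.
\end{proof}

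\begin{prop}\label{D4}
If the pivotal category $\C$ has a negligible object, then $\Delta=\mathbb D_4$
and $\one$ lies over a leaf. Moreover:
\begin{enumerate}
\item the objects over the central vertex are negligible, and those over the
leaves are invertible in $\T$;
\item if $b,b'$ are the objects of degree $2$ over the other two leaves, then
$d(b)$, $d(b')$ and $1$ are distinct;
\item there are morphisms $\one\to b$ and $\one\to b'$ with invertible cones.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{typeA} we are in one of the cases (2)--(4) of Proposition
\ref{list}. The spaces $\Hom(\one,-)$ used below are read off from the mesh
category.

\emph{Type $\mathbb E_7$.} The functions $d$ and $\bar d$ are independent by
Lemma \ref{many}, and both have $\zeta=-1$. This contradicts \eqref{count}.

\emph{Type $\mathbb E_6$.} The vector $\xi$ vanishes on the short arm, so
$\one$ lies over the end of a long arm. There are non-zero morphisms from
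$\one$ to objects over the ends of the long arms in degrees $0,4,6,10$, each
unique up to a scalar. Since $\Sigma$ exchanges these arms, Lemma \ref{many}
applies with $p=4$. But \eqref{count} allows only $2$.

\emph{Type $\mathbb D_r$, $n\geq4$.} Here $r-1=kn/2$ with $k\geq3$ odd. Suppose
first that $\one$ lies over a short leaf. It maps to one object over a short
leaf in each degree $0,2,\dots,2r-4$, the two leaves alternating, and these Hom
spaces are lines. If $r$ is odd, $\Sigma$ exchanges the two leaves, and Lemma
\ref{many} applies with $p=r-1$. If $r$ is even, it applies with $p=r/2$. In
both cases $p>n/2+1$, whereas \eqref{count} allows at most $n/2+1$.

Suppose next that $\one$ lies over the end of the long arm. Put
$[i]=(\theta^i-\theta^{-i})/(\theta-\theta^{-1})$. The entries of $\xi$ are
$[1],\dots,[r-2]$ along that arm, and $[r-1]/2$ at each short leaf. Since
$[n]=0$, the objects over the first $n-1$ vertices span the fusion subcategory
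$\mathcal F'$ of $\mathcal F$ generated by $a$ and $E$. The global dimensions
are
\[
\dim\mathcal F'=m\sum_{i=1}^{n-1}[i]^2,\qquad
\dim\mathcal F=\frac m2\sum_{i=1}^{h-1}[i]^2=\frac k2\dim\mathcal F' .
\]
The ratio of the global dimensions of a fusion category and a fusion
subcategory is an algebraic integer \cite[Theorem 3.1]{Yu}. As $k$ is odd, this
is a contradiction.

\emph{Type $\mathbb D_r$, $n=2$.} Since $d$ and $\bar d$ are independent, the
null space of $\Delta$ has dimension $2$, so $r$ is even. The entries $x,y$ of
$\xi$ at the short leaves are then linearly independent over $\mathbb R$. The
other non-zero entries are $\pm(x+y)$, at $r/2-1$ vertices. So the tensor
automorphism $d/\bar d=\xi/\bar\xi$ of $\mathcal F$ takes exactly three values.
These form a group, hence are the cube roots of unity. The components of a
faithful grading of a fusion category have equal global dimensions, which gives
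\[
|x|^2=|y|^2=(r/2-1)|x+y|^2 .
\]
Thus $x/y$ is a primitive cube root of unity up to sign, and $|x+y|^2$ is
$|y|^2$ or $3|y|^2$. This forces $r=4$. The entries of $\xi$ at the leaves are
then the three cube roots of unity, and $\rho=1$. As $d(b)=-\xi(b)$ and
$d(b')=-\xi(b')$, we get (2).

Let $X$ lie over a leaf. By the symmetry of $\mathbb D_4$, the space
$\Hom(a^j,X\ot X^*)=\Hom(\tau^jX,X)$ has the same dimension as
$\Hom(a^j,\one)$. So the complement of $\one$ in $X\ot X^*$ receives no
non-zero morphism from any $a^j$. Since $\Sigma=\tau^{-3}$ on objects, it is
zero by Lemma \ref{block}(1). The same applies to $X^*$, and (1) follows.

Finally, let $M$ be the object of degree $1$. Apply \eqref{oct} to the mesh
$M\to(\tau^{-1}\one\oplus b)\oplus b'\to\tau^{-1}M$. It shows that the cone of
$M\to\tau^{-1}\one\oplus b$ is $\tau^{-1}b'$. The fibre of $M\to\tau^{-1}\one$
is $\one$. By the octahedral axiom, $\tau^{-1}b'$ is therefore the cone of a
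morphism $\one\to b$. Exchanging $b$ and $b'$ completes the proof of (3).
\end{proof}

\section{Stable Green rings as fusion rings}

We now drop the assumption that $\C$ is pivotal. By Radford's formula, $\sigma$
has finite order as a tensor autoequivalence. The obstruction to an action of
$\Z/M$ generated by $\sigma$ lies in $H^3(\Z/M,\mathrm{Aut}_\ot(\mathrm{Id}))$.
The coefficient group is finite, so the obstruction vanishes when $M$ is
replaced by a suitable multiple. The equivariantization $\widetilde\C$ is
pivotal, the pivotal structure being the equivariant structure
$X\to\sigma(X)$. For modules over a Hopf algebra $H$, we take the modules over
$\widetilde H=H\rtimes\br\sigma$, where the group-like element $\sigma$ acts as
the square of the antipode.

Let $\Res:\widetilde\C\to\C$ be the forgetful functor and $\Ind$ its adjoint.
In characteristic zero every $Y$ is naturally a summand of $\Ind\Res Y$. So
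$\widetilde\C$ has finitely many indecomposables, and $\Res$ is faithful on the
stable category. The summands of the restriction of an indecomposable are
conjugate under $\sigma$. Almost split sequences restrict to direct sums of
almost split sequences \cite[Theorem 3.8]{RR}. In particular $w$ restricts to
$w$.

\begin{thm}\label{main}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] the principal block of $\C$ is not of tree class $\mathbb D_4$;
\item[(b)] $\Ext^1(\one,g)\neq0$ for some invertible object $g$ of $\C$;
\item[(c)] $\C$ has the Chevalley property;
\item[(d)] $\C$ is the category of modules over a Hopf algebra with a
non-trivial skew-primitive element.
\end{enumerate}
Then \eqref{N} holds, and $r_{st}(\C)$ is a transitive fusion ring. All
non-simple blocks have the same Coxeter number $h$, and $\FP(E)=2\cos(\pi/h)$.
On each block, the function $\FP$ of $r_{st}(\C)$ is a Perron eigenvector of
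the Dynkin diagram.
\end{thm}

For modules over $H$, condition (b) says that $H^*$ has a non-trivial
skew-primitive element.

\begin{proof}
Suppose that $X$ is negligible in $\C$. Then $w\ot\Ind X$ restricts to
$\bigoplus_iw\ot\sigma^iX=0$. So $\widetilde\C$ has a negligible object, and
Proposition \ref{D4} applies to it.

(a) In $\widetilde\C$, the mesh ending at $E$ has three invertible middle
terms. Their restrictions are invertible, hence indecomposable. The summands of
$\Res E$ are conjugate, so they share these three terms equally. If there is
one summand, it has three neighbours, and each of them is invertible and so has
one neighbour. If there are three summands, then $\one$ has three neighbours,
each with one neighbour. Either way, the principal block of $\C$ has tree class
$\mathbb D_4$.

(b) We show that (b) implies (a). Let $\Delta=\mathbb D_4$, so that $10$
divides $2m$. The functor $g\ot-$ permutes the simple objects of the principal
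block. It lifts to an automorphism of $\Z\mathbb D_4$, which shifts degrees by
an even integer $\delta$. Summing the degrees of the four orbits in (R4) gives
$4\delta\equiv0\pmod{10}$, so $10$ divides $\delta$. But $\Hom(g,\tau\one)$ is
dual to $\Ext^1(\one,g)$, and its degree is congruent to $-2-\delta\equiv8$
modulo $10$. This contradicts (R3).

(c) The category $\widetilde\C$ also has the Chevalley property. Its simple
objects span a fusion category, so they have non-zero dimensions, and none is
projective. Let $L$ be simple in its principal block. By Proposition
\ref{D4}(1), the semisimple object $L\ot L^*$ is the sum of $\one$ and a
projective. So $L$ is invertible. Thus $\widetilde\C$ satisfies (b), which is
incompatible with tree class $\mathbb D_4$.

(d) The Hopf algebra $H$ contains a pointed rank one Hopf subalgebra $K'$,
generated by a group-like element $\ell$ and a skew-primitive element
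\cite[Proposition 1.8]{AN}. We may assume that the square of the antipode of
$K'$ is conjugation by $\ell$, and that $\ell^M=1$. Then
\begin{equation}\label{K}
K=K'\rtimes\br\sigma\cong K'\ot\kk\br{\sigma\ell^{-1}}
\end{equation}
is a pointed rank one Hopf subalgebra of $\widetilde H$ containing $\sigma$. By
the Nichols--Zoeller theorem, restriction to $K$ is a monoidal triangle functor
of stable categories. It preserves $d$.

The principal block of $K$ is a Nakayama algebra \cite{WLZ1,WLZ2}. The stably
invertible modules in this block lie, like $\one$, on the boundary of the
stable Auslander--Reiten quiver. Consequently,
\begin{equation}\label{inv}
\parbox{0.85\textwidth}{in the stable category of $K$, a non-zero morphism from
$\one$ to an invertible object is an isomorphism or is isomorphic to $w_K$.}
\end{equation}
The two morphisms of Proposition \ref{D4}(3) remain non-zero on $K$, since
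their cones remain indecomposable. So each of $d(b)$ and $d(b')$ equals $1$ or
$d(\Theta_K)$. This contradicts Proposition \ref{D4}(2).

Thus \eqref{N} holds in all cases. By Lemma \ref{BC}, duality is an involution
of the basis of $r_{st}(\C)$ and $\psi(XY^*)=\delta_{X,Y}$. So $r_{st}(\C)$ is
a fusion ring, and hence transitive. The middle term of the mesh ending at $X$
is $E\ot X$, and $\tau X=a\ot X$. Therefore $\FP$ is a positive eigenvector of
the diagram of every block, with the common eigenvalue $\FP(E)$. The remaining
assertions follow.
\end{proof}

\begin{rem}\label{open}
We do not know whether the configuration of Proposition \ref{D4} occurs in a
finite tensor category. It is not an artefact of the method. Let $A$ be the
path algebra of type $\mathbb A_2$. The bounded derived category of
$A$-bimodules is rigid monoidal, has $\End(\one)=\kk$, and has
Auslander--Reiten quiver $\Z\mathbb D_4$. It contains non-zero objects with
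tensor product zero, so the analogue of \eqref{N} fails for it.
\end{rem}

\section{Jacobson radicals and idempotents}

We write $J(R)$ for the Jacobson radical of a ring $R$. If $R$ is free of
finite rank over $\Z$, this is its largest nilpotent ideal. The last assertion
of the next theorem was deduced from \eqref{N} for Hopf algebras in
\cite[Section 5]{WLZ3}. What is new is that \eqref{N} need not be assumed.

\begin{thm}\label{rad1}
Under any of the conditions of Theorem \ref{main},
\[
J(r(\C))=\{x\in\PP\mid\phi(x)\in J(G_0(\C))\}.
\]
It equals $\ker(\phi|_\PP)$ if and only if $G_0(\C)$ is semiprime.
\end{thm}
\begin{proof}
The algebra $\mathbb Q\ot r_{st}(\C)$ is semisimple, so
$J(r(\C))\subseteq\PP$. Since $\phi$ is surjective, it maps $J(r(\C))$ into
$J(G_0(\C))$. For $y\in\PP$, the product $xy$ depends only on $\phi(x)$ and
$y$. Hence $\ker(\phi|_\PP)$ has square zero, and the right hand side is a
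nilpotent ideal. This proves the formula.

The ring $G_0(\C)/\phi(\PP)$ is a quotient of $r_{st}(\C)$. So every element of
$J(G_0(\C))$ has a positive integer multiple in $\phi(\PP)$. This gives the
last assertion.
\end{proof}

Under condition (b) we can determine the radical completely.

\begin{lem}\label{naka}
Suppose that $\Ext^1(\one,g)\neq0$ with $g$ invertible. Then $P(\one)$ is
uniserial with factors $\one,g,\dots,g^{h-1}$, and $\Delta=\mathbb A_{h-1}$.
For every non-projective simple object $L$, we have $L\ot P(\one)\cong P(L)$.
\end{lem}
\begin{proof}
The objects whose composition factors are powers of $g$ form a non-semisimple
tensor subcategory $\C_1$. All vertices of its Ext quiver have the same number
of incoming and outgoing arrows. This number is $1$, for otherwise the
separated quiver contains a cycle, contrary to finite type. So the projective
cover $P'$ of $\one$ in $\C_1$ is uniserial with factors $\one,g,g^2,\dots$.

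The object $P'\ot P'^*$ is projective in $\C_1$, so $\one$ is not a summand of
it. By \eqref{N}, $P'$ is projective in $\C$. Hence the principal block is the
Nakayama block $\C_1$. Its Loewy length is $h$, and $a=g$.

For every non-projective simple $L$, the object $\tau L=g\ot L$ is simple. So
every block is Nakayama \cite[Section IV.2]{ARS}. By Theorem \ref{main}, $P(L)$
has length $h$. It is a summand of $L\ot P(\one)$, which also has length $h$.
\end{proof}

\begin{thm}\label{rad2}
Suppose that $\Ext^1(\one,g)\neq0$ with $g$ invertible. Then
\[
J(r(\C))=\{x\in\PP\mid x\,[P(\one)]=0\}.
\]
If $V^{**}\cong V$ for every simple projective $V$, then
$J(r(\C))=\ker(\phi|_\PP)$. If in addition $g^h\cong\one$, this ideal is
generated by $(1-g)[P(\one)]$.
\end{thm}
\begin{proof}
Write $G=\mathbb C\ot G_0(\C)=G'\oplus G''$, where $G'$ and $G''$ are spanned
by the non-projective and the projective simple objects. Put
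$\Phi(g)=1+g+\cdots+g^{h-1}$. Let $e_\zeta\in\mathbb C[g]$ be the idempotent
for the eigenvalue $\zeta$ of $g$. By Lemma \ref{naka},
\[
\mathfrak a:=\{y\in G\mid y\,[P(\one)]=0\text{ in }\mathbb C\ot\PP\}
=\bigoplus_{\Phi(\zeta)=0}G''e_\zeta .
\]
By Theorem \ref{rad1}, the formula follows if we show that $\mathfrak a=J(G)$.

The image of the Cartan map spans the ideal $\mathfrak p=G'\Phi(g)\oplus G''$.
If $\Phi(\zeta)=0$, then $G''e_\zeta=\mathfrak pe_\zeta$ is a left ideal. A
simple projective is fixed by $\nu$, and $D=g^{1-h}$. So by \eqref{nak} the
ring automorphism $\sigma$ acts on $G''e_\zeta$ by the scalar
$\zeta^{\epsilon}\neq1$. On a product of two elements of this left ideal, it
acts both by $\zeta^\epsilon$ and by $\zeta^{2\epsilon}$. Thus $G''e_\zeta$ has
square zero, and $\mathfrak a\subseteq J(G)$.

Conversely, extend $\br{X,Y}=\dim\Hom_\C(X\ot P(\one),Y)$ to a sesquilinear
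form on $G$. It satisfies $\br{x,Zy}=\br{Z^*x,y}$ for every object $Z$. Let
$\|\cdot\|$ be the norm for which the simple objects are orthonormal. For
$x=x'+x''\in G'e_\zeta\oplus G''e_\zeta$, Lemma \ref{naka} gives
\[
\br{x,x}=\|x'\|^2+\overline{\Phi(\zeta)}\,\|x''\|^2 .
\]
Now $\overline{\Phi(\zeta)}=\zeta^{1-h}\Phi(\zeta)$. If $\Phi(\zeta)$ is real
and non-zero, then $\zeta^{h-1}=1$ and $\Phi(\zeta)\in\{1,h\}$. So
$\Phi(\zeta)$ is never negative, and the induced form on
$Ge_\zeta/\mathfrak ae_\zeta$ has no non-zero isotropic vector. Every submodule
therefore has an orthogonal complement, which is again a submodule. Hence
$G/\mathfrak a$ is a semisimple module, and $J(G)\subseteq\mathfrak a$.

If $\sigma$ fixes the simple projectives, the second paragraph shows that
$\mathfrak a=0$. The kernel of the Cartan map consists of the elements
$y[P(\one)]$ with $y\in G'$ integral and $y\Phi(g)=0$. If $g^h\cong\one$, this
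says that the coefficients of $y$ sum to zero on each $\br g$-orbit. Then $y$
is a multiple of $1-g$.
\end{proof}

The Hopf algebras of \cite{WLZ2} satisfy all three hypotheses of Theorem
\ref{rad2}. We now turn to idempotents. We use Kaplansky's trace argument: if a
finite dimensional real $*$-algebra has a trace $\lambda$ with $\lambda(xx^*)>0$
for $x\neq0$, then $\lambda$ is positive on non-zero idempotents.

\begin{thm}\label{idem}
If the principal block of $\C$ has tree class $\mathbb A$, then $0$ and $1$ are
the only idempotents of $r(\C)$.
\end{thm}
\begin{proof}
Let $u$ be an idempotent. The trace $\psi$ of the fusion ring $r_{st}(\C)$ is
integer valued, and $\psi(1)=1$. So the image of $u$ in that ring is $0$ or
$1$, and we may assume that $u\in\PP$. It suffices to show that
$\varepsilon:=\phi(u)$ is zero, since then $u=u^2=0$.

Let $N$ be the order of $D$, and put $\pi=\frac1N\sum_iD^i$. Every simple
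object is fixed by $\sigma$ (if it is not projective) or by $\nu$ (if it is).
By \eqref{nak}, its left and right $\br D$-orbits coincide and are stable under
$\sigma$ and $\nu$. So $\pi$ is central, and $A=\pi(\mathbb R\ot G_0(\C))$ is a
$*$-algebra. The Cartan form $(x,y)=\dim\Hom_\C(x,y)$ is symmetric on
$\PP_\pi=\pi(\mathbb R\ot\PP)$, because $\nu$ acts trivially there. We claim
that it is positive definite, and that
\begin{equation}\label{ineq}
(x,x)\geq Nx_\one^2\qquad(x\in\PP_\pi),
\end{equation}
where $x_L$ denotes the coefficient of $P(L)$ in $x$.

On a block $\widehat B/\Gamma$, the function $L\mapsto x_L$ is $\nu$-invariant.
It lifts to $\widehat B$ and descends to the trivial extension
$T(B)=\widehat B/\br\nu$. The value of the Cartan form divided by the number of
simple modules is the same for the block and for $T(B)$. The Cartan form of
$T(B)$ is congruent to the symmetrized Euler form of the Dynkin diagram, so it
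is positive definite.

For the principal block, $T(B)$ is a Brauer tree algebra of multiplicity one.
Its Cartan form is $\sum_v(\sum_{L\ni v}x_L)^2$, where $v$ runs over the nodes
and $L$ over the edges. Since $\FP(E)<2$, the object $E$ is indecomposable or
zero in $\T$. The same is then true of
$\mathrm{rad}\,P(D^i)/\mathrm{soc}\,P(D^i)$. So the objects $D^i$ correspond to
terminal edges. Keeping one terminal node of each such edge gives \eqref{ineq}.

Positive definiteness shows that $\phi:\PP_\pi\to A$ is bijective. Define
$\lambda(\phi(x))=x_\one$. Then $\lambda(\phi(x)\phi(y)^*)=(x,y)$, so $\lambda$
is a positive trace on $A$. Applying \eqref{ineq} to $x=\phi^{-1}(\pi)$ gives
$\lambda(\pi)\leq1/N$. On the other hand
$\lambda(\pi\varepsilon)\in\frac1N\Z$. Hence $\pi\varepsilon=0$ or
$\pi(1-\varepsilon)=0$.

A non-zero direct summand $M$ of a permutation lattice for a cyclic group has
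non-zero invariants. Indeed, let $c$ have prime order $p$. Then
$\widehat H^{-1}(\br c,M)=0$. If $M^c=0$, this gives $M=(c-1)M$, so $M=pM$ and
$M=0$. Now pass to $M^c$ and use induction. Applying this to the
$\br D$-lattices $G_0(\C)\varepsilon$ and $G_0(\C)(1-\varepsilon)$, we obtain
$\varepsilon=0$ or $\varepsilon=1$.

It remains to see that $1\notin\phi(\PP)$. To an object over the $j$-th vertex
of $\mathbb A_{h-1}$, assign $j$ modulo $h$. If $\rho\neq1$, then $h$ is even,
and we use $j$ modulo $2$ instead. Assign $0$ to projectives and to the other
blocks. This function is additive on almost split sequences. These generate
$\ker\phi$ \cite[Section VI.4]{ARS}, so the function is defined on $G_0(\C)$.
It vanishes on $\phi(\PP)$ but not on $\one$.
\end{proof}

\section{Pointed Hopf algebras and a non-pointed example}

In this section $H$ is a finite dimensional Hopf algebra, and $\Res$ denotes
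restriction to a Hopf subalgebra $K$.

\begin{lem}\label{res}
Let $H$ have finite representation type, and let $K$ be a pointed rank one Hopf
subalgebra. Then $\Res w\cong w_K$, and the principal block of $H$ has tree
class $\mathbb A$.
\end{lem}
\begin{proof}
By Theorem \ref{main}(d), $H$ satisfies \eqref{N}. So no non-zero object of
$\T$ restricts to zero. If $\Res w=0$, all almost split triangles split on
restriction. The number of summands of $\Res X$ is then an eigenvector of
$\Delta$ with eigenvalue $2$, which is impossible.

By \eqref{inv}, either $\Res w\cong w_K$ or $\Res w$ is an isomorphism. In the
second case $E=0$ in $\T$, so $P(\one)$ has length $2$ and dimension $2$. Then
the projective cover of the trivial $K$-module has dimension $2$, and $w_K$ is
an isomorphism too. Thus $\Res w\cong w_K$ in all cases.

The unit lies over a leaf, since $\FP(E)<2$. Walk from it along $\Delta$, using
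the meshes $E\ot X$ and the equalities $\Res E=E_K$ and $\Res a=a_K$. We see
inductively that each object up to and including the first branch vertex
restricts to an indecomposable. But meshes of $K$ have at most two middle
terms. So there is no branch vertex.
\end{proof}

By Lemmas \ref{naka} and \ref{res}, Theorem \ref{idem} applies to every $H$ of
finite representation type such that $H$ or $H^*$ has a non-trivial
skew-primitive element.

\begin{thm}\label{pointed}
A finite dimensional pointed Hopf algebra has finite representation type if and
only if it is a group algebra or has rank one.
\end{thm}
\begin{proof}
Rank one implies finite type by \cite{WLZ1,WLZ2}. Conversely, let $H$ be
pointed, of finite type, and not a group algebra. It has a non-trivial
skew-primitive element by the Taft--Wilson theorem. Take
$K\subseteq\widetilde H$ as in \eqref{K}, and work with $\widetilde H$-modules.
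The coinduced module $A=\Hom_K(\widetilde H,\kk)$ is a module algebra and a
coideal subalgebra of $\widetilde H^*$. We first show that $d(A)\neq0$.

For indecomposable $X\in\T$, the multiplicity of $X$ in $A$ is the rank of the
map $\Hom(X,A)\to\Hom(\Theta^{-1}\ot X,A)$ induced by $w$. By adjunction and
Lemma \ref{res}, this is the multiplicity of $\one$ in $\Res X$. Hence
$d(A)=\psi(\Res R)$, where $R=\sum_Xd(X)X$ in the complexified stable Green
ring. This element is self-adjoint, and $R^2=\mu R$ with
$\mu=\sum_X|d(X)|^2>0$. Also $\Res R\neq0$, because $\bar d(\Res R)=\mu$. Since
$r_{st}(K)$ is a fusion ring,
\[
d(A)=\mu^{-1}\psi\big(\Res R\,(\Res R)^*\big)>0 .
\]

The partial trace of the multiplication of $A$ is the module map $T:A\to\kk$,
$T(f)=\mathrm{Tr}(\sigma L_f)$, where $L_f$ is left multiplication. It
satisfies $T(1)=d(A)\neq0$. It vanishes on $J(A)$, since $\sigma$ acts by an
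algebra automorphism, so that $\sigma L_f$ is nilpotent for $f\in J(A)$. Thus
$\{f\mid T(fA)=0\}$ is a proper $\widetilde H$-stable right ideal containing
$J(A)$. By \cite[Theorem 6.1]{Skr}, a coideal subalgebra of a finite
dimensional Hopf algebra has no non-zero proper right ideal of this kind, and
the Hopf algebra is free over it. Hence $A$ is semisimple, and
$K^*\cong\kk\ot_A\widetilde H^*$ is a projective $\widetilde H^*$-module.

It follows that the trivial comodule has the same injective hull over
$\widetilde H$ and over $K$. As coalgebras, these are direct sums of copies of
$H$ and of $K'$. So the injective hull over $H$ is that over $K'$, which is
uniserial. The pointed Hopf algebra $H$ is the sum of the translates of this
hull by its group-like elements. Thus $H$ is generated by its group-like
elements and $K'$, and the first term of its coradical filtration is free of
rank two over the coradical. This means that $H$ has rank one \cite{KR}.
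\end{proof}

Finally we show that the radical need not be the kernel of the Cartan map. The
Kac--Paljutkin algebra $H_8$ is generated by commuting group-like elements
$x,y$ of order $2$ and an element $z$, with
\begin{gather*}
zx=yz,\qquad zy=xz,\qquad z^2=\tfrac12(1+x+y-xy),\\
\Delta(z)=\tfrac12(1\ot1+1\ot x+y\ot1-y\ot x)(z\ot z).
\end{gather*}
Let $H_0=H_8\ot\kk\br c$, where $c$ is group-like of order $4$, and put
$\ell=xc$. Define a character of $H_0$ by $\chi(x)=\chi(y)=-1$, $\chi(z)=i$ and
$\chi(c)=1$. Then $\chi(z_1)z_2=ixz$ and $z_1\chi(z_2)=iyz$. It follows that
$\chi$ has order $2$ and that
\begin{equation}\label{yd}
\chi(v_1)v_2\,\ell=\ell\,v_1\chi(v_2)\qquad(v\in H_0).
\end{equation}
Adjoin an element $t$ with
\[
tv=\chi(v_1)v_2\,t,\qquad t^2=1-c^2,\qquad\Delta(t)=t\ot1+\ell\ot t .
\]
By \eqref{yd}, the first relation is compatible with $\Delta$. Since
$t\ell=-\ell t$ and $\ell^2=c^2$, the element $t^2-1+c^2$ of the Ore extension
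is central and skew-primitive. We obtain a Hopf algebra $H$ of dimension $64$
with coradical $H_0$.

\begin{prop}\label{example}
This Hopf algebra $H$ has finite representation type, and
$J(r(H))\neq\ker(\phi|_\PP)$.
\end{prop}
\begin{proof}
The element $c$ is central. The factors of $H$ with $c=\pm1$ are Nakayama
algebras with radical square zero. The factors with $c=\pm i$ are crossed
products of $H_8$ with a group of order $2$, so they are semisimple. Thus $H$
has finite type. The module $P(\one)$ has composition factors $\one$ and
$\chi$.

Let $W$ be the simple $H_0$-module of dimension $2$ with $c=i$. It is fixed by
the automorphism $v\mapsto\chi(v_1)v_2$. So it extends to two non-isomorphic
simple projective $H$-modules $V_\pm$, on which $t$ acts by operators $\pm Q$.
On $V_+\ot\chi$, the element $t$ acts by $Q$, and by \eqref{yd} an element
$v\in H_0$ acts by $(\ell^{-1}Q)v(\ell^{-1}Q)^{-1}$. Since $\ell^{-1}Q$
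anticommutes with $Q$, we get $V_+\ot\chi\cong V_-$, and hence
$V_-\ot\chi\cong V_+$. Therefore $([V_+]-[V_-])[P(\one)]=0$. By Theorem
\ref{rad2}, $[V_+]-[V_-]$ lies in $J(r(H))$. Its image in $G_0(H)$ is non-zero.
\end{proof}

\end{document}
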